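\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
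\newcommand{\cW}{\mathcal W}
\newcommand{\fo}{\mathfrak o}

\begin{document}

\title[Derived automorphisms of Hilbert schemes]{Derived automorphisms of punctual Hilbert schemes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08, 14C05, 14J50}
\keywords{Punctual Hilbert scheme, Symmetric power, Autoequivalence}

\begin{abstract}
For every smooth quasi-projective complex surface, we construct autoequivalences of the derived categories of its punctual Hilbert schemes, one for each root of unity. They extend the wall-crossing functors of the affine plane, and we show that they define a faithful action of a free group of infinite rank on the sum of these categories. For $m$ points, an explicit set of $2m-2$ of them is already free. The construction rests on the fact that the group of autoequivalences over the symmetric power, suitably normalized, does not depend on the surface. When the canonical class is ample or anti-ample, this universal group is a direct factor of the full autoequivalence group, and we determine the other factor. We also show that the number of generators it needs grows at least quadratically in $m$.
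\end{abstract}
\maketitle

\section{Introduction}

All varieties in this paper are complex. For a smooth projective surface $X$, the automorphisms of the punctual Hilbert scheme $\Hilb^m(X)$ are now well understood. Answering a question of \cite{BOR}, \cite{BSV} lists the surfaces for which there is a non-natural automorphism preserving the big diagonal. By \cite{Sa}, the big diagonal is always preserved unless $X$ is a K3 or an abelian surface. So the Hilbert scheme rarely has more automorphisms than the surface.

The derived category behaves differently. If $\pm K_X$ is ample, $D^b(X)$ has only standard autoequivalences by \cite{BO}, but $D^b(\Hilb^m(X))$ has others. \cite{Pl} lifts autoequivalences from $X$ through the McKay correspondence, which also provides a twist by the sign character. \cite{Ad} constructs a $\mathbb P$-twist when $X$ is a K3 surface, and \cite{KS} studies Enriques surfaces. For arbitrary $X$, \cite{Kr1,Kr2} construct $\lceil m/2\rceil$ $\mathbb P$-twists.

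More is known for $X=\A^2$. The quantum differential equation of $\Hilb^m(\A^2)$ is defined on $\mathbb C^*$ minus the roots of unity of orders $2,\dots,m$, in a suitable coordinate \cite{OP}. A program of Bezrukavnikov and Okounkov lifts its monodromy to the derived category, see \cite[\S 3.2]{Ok}. Using the quiver description of $\Hilb^m(\A^2)$, \cite{HLS} attaches an autoequivalence to every loop in this curve. A general surface has no quiver description, torus action or symplectic form, so one can ask:

\begin{question}\label{q}
Do these autoequivalences exist for every surface? Do different loops give different autoequivalences?
\end{question}

Our main result answers the first part affirmatively, and also the second part once all $m$ are taken together. Let $L$ denote tensoring by the determinant of the tautological bundle $\cO_X^{[m]}$. It corresponds to a loop around $0$, and $T_c$ below corresponds to a loop around $e^{2\pi ic}$.

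\begin{maintheorem}\label{A}
Let $X$ be a smooth quasi-projective surface. For all $m\ge2$ and $c\in\Q\setminus\Z$ there is a Fourier--Mukai autoequivalence $T_c$ of $D^b(\Hilb^m(X))$. We have $LT_cL^{-1}=T_{c+1}$, and $T_c=id$ if the denominator of $c$ exceeds $m$. Moreover:
\begin{enumerate}
\item For each $m$, the autoequivalences
$$L,\qquad T_{a/m}\quad(0<a<m),\qquad T_{a/(m-1)}\quad(0<a<m-1)$$
freely generate a free group of rank $2m-2$.
\item The free group on $L$ and all $T_c$, $c\in\Q\cap(0,1)$, acts faithfully on $\bigoplus_{m\ge2}D^b(\Hilb^m(X))$. Each of its finitely generated subgroups acts faithfully on $D^b(\Hilb^m(X))$ for infinitely many $m$.
\end{enumerate}
\end{maintheorem}

To our knowledge, (1) and (2) for general $m$ are new even for $X=\A^2$.

We pass from the plane to other surfaces by a statement that applies to all autoequivalences over the symmetric power $S^mX$. Let $\Gamma_m(X)$ be the group of invertible Fourier--Mukai kernels that are supported on $\Hilb^m(X)\times_{S^mX}\Hilb^m(X)$ and agree with $id$ or with $L$ away from the big diagonal. Put $\Gamma_m=\Gamma_m(\A^2)$.

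\begin{maintheorem}\label{B}
For every smooth quasi-projective surface $X$ and every $m\ge2$, there is a canonical isomorphism $\Gamma_m\cong\Gamma_m(X)$, which sends $L$ to $L$.
\end{maintheorem}

This gives a derived analogue of the naturality theorems of \cite{BOR} and \cite{BSV}.

\begin{maintheorem}\label{C}
Let $X$ be a smooth projective surface with $K_X$ or $-K_X$ ample, and let $m\ge2$. If $m=2$, assume that $X$ is not a product of curves. Then
$$\Aut D^b(\Hilb^m(X))\cong\Z\times\bigl(\Pic(S^mX)\rtimes\Aut(X)\bigr)\times\Gamma_m.$$
\end{maintheorem}

Finally, we show that the $T_c$ of all denominators stay independent inside the whole group $\Gamma_m$. Let $n_m=\varphi(1)+\dots+\varphi(m)$, where $\varphi$ is Euler's function. Recall that $n_m\sim3m^2/\pi^2$.

\begin{maintheorem}\label{D}
Let $m\ge5$. There is a subgroup $\Gamma_m^+\subset\Gamma_m$ of index at most $2$, containing $L$ and all $T_c$, and a homomorphism $\Gamma_m^+\to\Z^{n_m}$ which maps $L$ and the $T_c$ with $0<c<1$ of denominator at most $m$ to a basis. In particular, every generating set of $\Gamma_m$, or of the group in Theorem \ref{C}, has more than $n_m/2$ elements.
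\end{maintheorem}

We do not determine $\Gamma_m$ completely. Also, Theorem \ref{A}(1) covers all denominators $2,\dots,m$ only when $m\le4$. For a fixed $m\ge5$, we do not decide whether there are relations involving the other denominators. Theorem \ref{D} shows that any such relation is a product of commutators.

We prove Theorems \ref{B} and \ref{C} in \S3. In \S4 we define $T_c$ and compute its action on equivariant $K$-theory, using results of Negu\c t on shuffle algebras. Theorems \ref{A} and \ref{D} are proved in \S5.

\section{Notations and conventions}

\begin{itemize}
\item Surfaces are smooth, connected and quasi-projective. Supports are set-theoretic. Kernels and functors are considered up to isomorphism.
\item When $X$ and $m$ are fixed, $\pi:H\to Y$ is the Hilbert--Chow morphism $\Hilb^m(X)\to S^mX$, and $Y^\circ\subset Y$ is the locus of $m$ distinct points. The variety $Y$ has rational singularities, and $Y\setminus Y^\circ$ has codimension $2$.
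\item The torus $\T=(\mathbb C^*)^2$ acts on $\A^2$, and the coordinate functions have weights $q,t$. We put $\hbar=qt$ and write $q=vz$, $t=v/z$. ``At $\hbar=1$'' means $v=1$. We adjoin $v$ and roots of $z$ to $\Q(q,t)$ when needed.
\item The box of a partition in column $i\ge0$ and row $j\ge0$ has weight $q^it^j$ and content $i-j$. Its arm and leg are $a(\square)$ and $l(\square)$. The sum of the contents of $\lambda$ is $\kappa(\lambda)$. Among partitions of $m$, its maximum $\binom m2$ is attained only at $(m)$, and its minimum $-\binom m2$ only at $(1^m)$.
\item $K_m=K^{\T}(\Hilb^m(\A^2))\otimes\Q(q,t)$ and $K=\bigoplus_{m\ge0}K_m$. The skyscraper sheaves $[\lambda]$ of the fixed points form a basis. Unless otherwise stated, matrices are written in the basis
$$e_\lambda=[\lambda]\Big/\prod_{\square\in\lambda}\bigl(t^{-l(\square)}-q^{-a(\square)}t\bigr).$$
For $c\in\Q$, $D^c$ is the diagonal matrix with entries $z^{c\kappa(\lambda)}$.
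\item $\langle\ ,\ \rangle$ is the equivariant Euler form on $K$. It is sesquilinear for the involution inverting $v$ and $z$. The $e_\lambda$ are orthogonal, and the usual formula for the tangent weights gives
\begin{equation}\label{norm}
\langle e_\lambda,e_\lambda\rangle=\prod_{\square\in\lambda}\frac{1-q^{-a(\square)-1}t^{l(\square)}}{1-q^{-a(\square)}t^{l(\square)+1}}.
\end{equation}
\item $\fo$ is the ring of rational functions in $v$ and a root of $z$ that are regular at the two points $(v,z)=(1,0),(1,\infty)$ and constant on the line $v=1$. We call this constant the \emph{residue}. An element with nonzero residue is a unit. The involution above preserves $\fo$ and residues.
\item $s_\lambda$ and $p_k$ are the Schur functions and power sums. $p_k^\perp=k\,\partial/\partial p_k$ is the adjoint of multiplication by $p_k$. We identify $N_b=\sum_{b\mid k}p_kp_k^\perp$ with its matrix in the Schur basis.
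\end{itemize}

\section{Autoequivalences over the symmetric power}

This section contains the proofs of Theorems \ref{B} and \ref{C}. The idea is that an invertible kernel over $Y$ cannot move in a family, so it is unchanged by a change of coordinates on $X$. Rigidity of this kind is familiar for derived Picard groups, see \cite{Ro}.

Let $B$ be a smooth variety, which is a point unless we say otherwise. Let $U\to Y\times B$ be \'etale, with $U$ quasi-projective, and write $H_U$ and $U^\circ$ for the base changes of $H$ and $Y^\circ$. A \emph{kernel over $U$} is an object of $D^b(H_U\times_BH_U)$ supported on $H_U\times_UH_U$. Its support is proper over both factors, so such kernels can be convolved. Let $\cG(U)$ be the group of invertible kernels over $U$ that are isomorphic to $\cO_\Delta$ over $U^\circ$.

If $U'\to U$ is \'etale, the diagonal is open and closed in $U'\times_UU'$. Pulling back and keeping the summand over the diagonal gives a homomorphism $\cG(U)\to\cG(U')$. Derived restriction gives a homomorphism $\cG(U)\to\cG(U_b)$ for $b\in B$.

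A line bundle on $Y^\circ$ is the same as an $S_m$-equivariant line bundle on $X^m$. It descends to $Y$ exactly when a transposition acts trivially on it along its connected fixed locus. So $\Pic(Y)$ has index $2$ in $\Pic(Y^\circ)$, and $L$ represents the other coset. The discriminant trivializes $L^2$ on $Y^\circ$. Hence
$$\Gamma_m(X)=\cG(Y)\sqcup L\cdot\cG(Y).$$

\begin{lemma}\label{sheaf}
The space of pairs $(\cP,\alpha)$, where $\cP$ is an invertible kernel over $U$ and $\alpha:\cP|_{U^\circ}\cong\cO_\Delta$, is equivalent to the discrete set $\cG(U)$. The presheaf $\cG$ is an \'etale sheaf.
\end{lemma}
\begin{proof}
Since $\cP$ is invertible, $\mathrm{Ext}^i(\cP,\cP)=\mathrm{Ext}^i(\cO_\Delta,\cO_\Delta)$. This vanishes for $i<0$, and for $i=0$ it is $\cO(U)=\cO(U^\circ)$. The same holds over $U^\circ$, which proves the first statement.

By excision \cite[Theorem 2.6.3]{TT}, kernels over $U$ are the same as perfect complexes on $H_U\times H$ supported on $H_U\times_YH$. These satisfy \'etale descent in $U$, as dg categories. Invertibility means that the unit and counit for the adjoint kernel are isomorphisms, which is a local condition. So the pairs $(\cP,\alpha)$ satisfy descent.
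\end{proof}

\begin{lemma}\label{rigid}
Let $\cP\in\cG(U)$, $b\in B$ and $u\in U_b$. If $\cP|_{U_b}$ is trivial near $u$, then $\cP$ is trivial near $u$.
\end{lemma}
\begin{proof}
For $h\in H_U$ over $u$, the derived fibre of $\cP$ at $h$ under the first projection is a sheaf of length one. This is an open condition on $h$. As $H_U\to U$ is proper, it holds for all $h$ after shrinking $U$. Then $\cP$ is a line bundle $M$ on the graph of a morphism $H_U\to H_U$. This morphism is the identity over $U^\circ$, hence everywhere.

We may assume that $M$ is trivial over $U_b$. By base change and rationality of the singularities, the derived restriction of $R\pi_*M$ to $U_b$ is $\cO_{U_b}$. So $R\pi_*M$ is a line bundle near $u$. A local generator is a section of $M$ with no zero over $u$, and thus with no zero over a neighbourhood of $u$.
\end{proof}

Let $X'$ be a second surface, and let $\xi\in S^mX'$ have support $\{x_1,\dots,x_k\}$. A \emph{chart at $\xi$} consists of pointed \'etale neighbourhoods $(V_i,x_i)$ and an \'etale map $f:\bigsqcup V_i\to X$ such that the $f(x_i)$ are distinct. Charts exist, because both surfaces are \'etale locally $\A^2$. A chart identifies \'etale neighbourhoods of $\xi$ and $f(\xi)$ in the two symmetric powers, compatibly with the Hilbert--Chow morphisms and with $L$. So each $\cP\in\cG(S^mX)$ gives a germ $f^*\cP$ in the \'etale stalk $\cG_\xi$.

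\begin{lemma}\label{chart}
The germ $f^*\cP$ does not depend on the chart.
\end{lemma}
\begin{proof}
Let $f_0,f_1$ be two charts, which we may define on the same $V_i$. Choose an open set $X_0\subset X$ containing all $f_0(x_i)$ and $f_1(x_i)$, and an \'etale map $\phi:X_0\to\A^2$. Shrink the $V_i$ so that they map into $X_0$.

For $b=(s,y_1,\dots,y_k)\in\A^1\times X_0^k$, define $g_{i,b}:V_i\to\A^2$ by
$$g_{i,b}=\phi(y_i)+(1-s)\bigl(\phi f_0-\phi f_0(x_i)\bigr)+s\bigl(\phi f_1-\phi f_1(x_i)\bigr).$$
Let $B$ be the irreducible open set on which the $y_i$ are distinct and each $g_{i,b}$ is \'etale at $x_i$. The scheme $(V_i\times B)\times_{\A^2}X_0$ is \'etale over $V_i\times B$, and has the section $b\mapsto(x_i,b,y_i)$ over $B$. Near these sections, the projections to $X_0$ form a family of charts $f_b$. This family contains $f_0$ and $f_1$.

Taking relative symmetric powers, we get an \'etale neighbourhood $U$ of $\{\xi\}\times B$ in $S^mX'\times B$, and an element of $\cG(U)$ whose restriction to $U_b$ has germ $f_b^*\cP$. Fix $b_0\in B$. On a common \'etale neighbourhood, divide this element by the constant family $f_{b_0}^*\cP$. By Lemma \ref{rigid}, the quotient is trivial near $(\xi,b_0)$. So $b\mapsto f_b^*\cP$ is locally constant, hence constant.
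\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A chart at $\xi$ gives charts at all points of an \'etale neighbourhood of $\xi$. By Lemmas \ref{sheaf} and \ref{chart}, the local sections $f^*\cP$ glue to an element of $\cG(S^mX')$. This defines a homomorphism $\cG(S^mX)\to\cG(S^mX')$.

Charts compose and the identity is a chart, so the same construction from $X'$ to $X$ gives the inverse. Since charts preserve $L$, this isomorphism fixes $L^2$ and commutes with conjugation by $L$. So it extends to $\Gamma_m(X)\cong\Gamma_m(X')$.
\end{proof}

\begin{corollary}\label{equiv}
There is a representation $\rho:\Gamma_m\to GL(K_m)$, in which each kernel acts through its unique $\T$-equivariant structure that is the standard one over $Y^\circ$. It preserves the Euler form. The matrix $\rho(L)$ is diagonal, and equals $D^1$ at $\hbar=1$.
\end{corollary}
\begin{proof}
Let $\cP\in\cG(S^m\A^2)$ and take $B=\T$. By Lemma \ref{chart}, the pullbacks of $\cP$ along the action and along the projection agree on every fibre of $Y\times\T\to\T$. So they agree, by Lemma \ref{rigid}. By the discreteness in Lemma \ref{sheaf}, this gives a unique descent datum compatible with the trivialization over $Y^\circ$.

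Uniqueness implies compatibility with convolution. As the discriminant is $\T$-invariant, it also implies compatibility with the natural linearization of $L$. Finally, $L$ multiplies $[\lambda]$ by the product of the weights of the boxes of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We begin as in \cite{To}. We have $\omega_H=\pi^*\omega_Y$, with $\omega_Y$ ample or anti-ample. An autoequivalence $\Phi$ commutes with the Serre functor. So it induces an automorphism $s\mapsto s'$ of the canonical or anti-canonical ring \cite[Proposition 6.1]{Hu}, and hence an automorphism $\psi$ of $Y$.

If $s(h)\ne0$, then $s$ acts invertibly on $\cO_h$, so $s'$ acts invertibly on $\Phi(\cO_h)$. Since these sections separate the points of $Y$, the kernel of $\Phi$ is supported over the graph of $\psi$. By \cite[Theorem C(i)]{BSV}, $\psi$ comes from an automorphism of $X$. So we may assume that $\psi=id$.

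For $h$ over $Y^\circ$, the object $\Phi(\cO_h)$ is supported at $h$, is simple, and has no negative self-extensions. So it is a shift of $\cO_h$ \cite[Lemma 4.5]{Hu}. Thus over $Y^\circ$ the kernel is a shifted line bundle on the diagonal. After composing with a shift and an element of $\Pic(Y)$, we get $\Phi\in\Gamma_m(X)$. The automorphism, the shift and the line bundle that we used are unique.

It remains to see that they commute with $\Gamma_m(X)$. They clearly commute with $L$. A line bundle on $Y$ is locally trivial, so it commutes with $\cG(Y)$ by Lemma \ref{sheaf}. An automorphism of $X$ is a chart, so it commutes with $\cG(Y)$ by Lemma \ref{chart}. Now apply Theorem \ref{B}.
\end{proof}

\section{Wall-crossing functors for the affine plane}

Here we define the elements $T_c\in\Gamma_m$ and prove the following theorem.

\begin{theorem}\label{matrix}
Let $c\in\Q$ have denominator $b\ge2$, and let $k\in\Z$. Then
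$$D^{-c}\rho(T_c)^kD^c=1+(\hbar-1)M,$$
where $M$ is a matrix over $\fo$ with residue $kN_b$.
\end{theorem}

Let $V=\mathbb C^m$, $G=GL(V)$ and $R_m=\End(V)^2\oplus V\oplus V^*$, with moment map $\mu(x,y,i,j)=[x,y]+ij$. Let $u_1,\dots,u_m$ be the weights of $V$. We let $\T$ act so that the coordinate functions $x_{rs},y_{rs},i_r,j_r$ have weights
$$qu_s/u_r,\qquad tu_s/u_r,\qquad 1/u_r,\qquad \hbar u_r.$$
Let $R_m^+$ be the open set where $i$ generates $V$ under $x,y$. Let $R_m^-$ be the open set where $\ker j$ contains no nonzero invariant subspace. Transposition exchanges these two conditions. Put $H^\pm=(\mu^{-1}(0)\cap R_m^\pm)/G$. Then $H^+=\Hilb^m(\A^2)$, with tautological bundle $V$. The scheme $\mu^{-1}(0)$ is a complete intersection with affine quotient $Y=S^m\A^2$ \cite{GG}, and both $H^\pm\to Y$ are isomorphisms over $Y^\circ$.

For a monomial in the $u_r$, let $\deg_I$ be its total degree in the variables indexed by $I$. We say that a Laurent polynomial \emph{lies in the window} $c\in\mathbb R$ if its monomials satisfy
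\begin{equation}\label{window}
kc-k(m-k)\le\deg_I\le k(c+1)+k(m-k)\qquad\text{whenever }|I|=k\ge1.
\end{equation}
This is the polytope $\delta+\overline\nabla$ of \cite{HLS} for $R_m\oplus\End(V)$, with $\delta=(c+\frac12)\det$.

\begin{theorem}[{\cite[Theorems 3.2 and 5.1]{HLS}}]\label{hls}
Suppose $kc\notin\Z$ for $1\le k\le m$. Let $U$ run over the irreducible representations of $G$ whose characters lie in the window $c$.
\begin{enumerate}
\item[(i)] The subcategory of $D^b([(R_m\oplus\End V)/G])$ generated by the $U\otimes\cO$ restricts by an equivalence to each of the two GIT quotients for $\det^{\pm1}$.
\item[(ii)] Let $\mathcal D_c\subset D^b([\mu^{-1}(0)/G])$ consist of the complexes whose pushforward to $R_m$ lies in the subcategory generated by the $U\otimes\cO$. Then both restrictions $\mathcal D_c\to D^b(H^\pm)$ are equivalences.
\end{enumerate}
\end{theorem}

Let $F_c:D^b(H^+)\to D^b(H^-)$ be the resulting equivalence. For $c\in\Q\setminus\Z$, write $c^\pm=c\pm\epsilon$ with $\epsilon>0$ very small, and define
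$$T_c=F_{c^+}^{-1}\circ F_{c^-}.$$
If the denominator of $c$ exceeds $m$, the two windows contain the same monomials, so $T_c=id$. Tensoring by $\det V$ moves the window by $1$, so $LT_cL^{-1}=T_{c+1}$.

By construction, $T_c$ is a $\T$-equivariant $\cO(Y)$-linear dg functor. Under the McKay correspondence its kernel is a bimodule with finitely generated cohomology, on which the two actions of $\cO(Y)$ agree. So it is a kernel over $Y$. As in the proof of Theorem \ref{C}, it is a shifted line bundle over $Y^\circ$. The Koszul complex of $\mu$ shows that $(\det V)^{\lceil c\rceil}\otimes\cO_{\mu^{-1}(0)}$ lies in both $\mathcal D_{c^\pm}$. So $T_c$ fixes this line bundle, and is equivariantly the identity over $Y^\circ$. Thus $T_c\in\Gamma_m$, and its equivariant structure is the one in Corollary \ref{equiv}.

We compute $\rho(T_c)$ by working with polynomials. Identify $K^{G\times\T}(R_m)\otimes\Q(q,t)$ with the symmetric Laurent polynomials in $u_1,\dots,u_m$. Let $\cK_m$ be the span of the classes of sheaves on $\mu^{-1}(0)$. Define $\cA_m$ in the same way for the commuting variety in $\End(V)^2$. Put
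$$\zeta(w)=\frac{(1-qw)(1-tw)(1-\hbar/w)}{1-w}.$$
The Hall product makes $\cA=\bigoplus\cA_m$ an algebra and $\cK=\bigoplus\cK_m$ a bimodule over it. For $S,S'\in\cA$ and $f\in\cK$, it is given by
\begin{align*}
S*S'&=\textstyle\sum S(u')S'(u'')\prod\zeta(u'/u''),\\
S*f&=\textstyle\sum S(u')f(u'')\prod\zeta(u'/u'')\prod(1-\hbar u'),\\
f*S&=\textstyle\sum f(u')S(u'')\prod\zeta(u'/u'')\prod(1-1/u'').
\end{align*}
The sums run over the splittings of the variables into the weights $u'$ of an invariant subspace $V'$ and the weights $u''$ of $V''=V/V'$. The second product imposes $V'\subset\ker j$, and the third imposes $i\in V'$. The factors $1-\hbar u''/u'$ come from the Koszul complex of the block $V''\to V'$ of $\mu$.

\begin{theorem}[Negu\c t]\label{shuffle}
\leavevmode
\begin{enumerate}
\item[(i)] $\cA_m$ consists of the symmetric Laurent polynomials that vanish when three of the variables are $(w,qw,\hbar w)$ or $(w,tw,\hbar w)$. $\cK_m$ consists of those that also vanish when two of the variables are $(1,\hbar^{-1})$. The algebra $\cA$ is generated by $\cA_1$.
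\item[(ii)] Let $c\in\Q$ have denominator $b$. Let $\cB_c$ be spanned by the $S\in\cA_k$, $k\ge0$, whose monomials satisfy $|\deg_I-lc|\le l(k-l)$ whenever $|I|=l$. Then $\cB_c$ is a polynomial algebra on generators $P_k\in\cA_k$, $k=b,2b,\dots$, for which these inequalities are strict when $0<l<k$.
\end{enumerate}
\end{theorem}

Part (i) is the main theorem of \cite{Ne3}, applied to the Jordan quiver with one extra vertex of dimension $0$ or $1$, whose variable we set to $1$. Part (ii) is proved in \cite{Ne1} and recalled in \cite[\S3]{Ne2}. Up to scalars, the rational functions of \cite{Ne2} are our polynomials divided by $\prod_{r\ne s}(1-\hbar u_r/u_s)$.

Let $\chi_\pm$ be the equivariant Euler characteristic on $R_m^\pm/G$. Suppose that a sheaf on $\mu^{-1}(0)$ has class $f$ and restricts to $\sum f_\lambda[\lambda]$ on $H^+$. Then for every symmetric Laurent polynomial $g$,
\begin{equation}\label{functional}
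\chi_+(fg)=\sum_\lambda f_\lambda\cdot g(\text{weights of }\lambda).
\end{equation}
So $f$ determines the $f_\lambda$. Hence restriction to $H^+$ gives a well-defined map $r_+:\cK\to K$, and restriction to $H^-$ gives a map $r_-$ in the same way. Let $\cW_c\subset\cK$ be the subspace of polynomials lying in the window $c$. For rational $c$, the space $\cW_{c^-}$ is obtained by making the upper bounds in \eqref{window} strict, and $\cW_{c^+}$ by making the lower bounds strict.

\begin{lemma}\label{kernel}
We have $\ker r_+=\cK*\cA_{>0}$ and $\ker r_-=\cA_{>0}*\cK$. For $c$ as in Theorem \ref{hls}, both $r_\pm$ restrict to isomorphisms on $\cW_c\cap\cK_m$, and $F_c$ acts on $K_m$ as $r_-\circ(r_+|_{\cW_c})^{-1}$.
\end{lemma}
\begin{proof}
By transposition, it is enough to treat $r_+$. A product $f*S$ with $S\in\cA_{>0}$ is supported outside $R_m^+$, so it lies in $\ker r_+$.

Conversely, $\ker r_+$ is spanned by classes of sheaves on $\mu^{-1}(0)\setminus R_m^+$. Stratify this set by the dimension $k<m$ of the subspace $V'$ generated by $i$. Fix $V'$ and the diagonal blocks of $(x,y,i,j)$. The block $V''\to V'$ of $\mu$ is then a linear function of the remaining entries. It is surjective, since its cokernel is dual to the space of maps $V'\to V''$ that commute with $x,y$ and kill $i$.

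So the stratum is induced, from the parabolic subgroup fixing $V'$, by a vector bundle over an open subset of the product of $\mu^{-1}(0)\subset R_k$ and the commuting variety of $V''$. By homotopy invariance, its Grothendieck group is spanned by restrictions of Hall products $f*S$ with $f\in\cK_k$. Descending induction on $k$ gives $\ker r_+=\cK*\cA_{>0}$.

Now give the extra endomorphism in $R_m\oplus\End(V)$ the weight $\hbar^{-1}$. Since $1-\hbar/w=-(\hbar/w)(1-w/\hbar)$, each $f*S$ is also the pushforward of a class from the locus where a proper subspace contains $i$ and is invariant under all three endomorphisms. So every element of $\ker r_+$ restricts to zero on the corresponding GIT quotient.

By Theorem \ref{hls}(i), the $U\otimes\cO$ give a tilting bundle on that quotient. Its endomorphism algebra is non-negatively graded by polynomial degree, with one copy of $\mathbb C$ in degree zero for each $U$. So the classes of the $U\otimes\cO$ are linearly independent over $\Q(q,t)$. Therefore $\cW_c\cap\ker r_+=0$ in degree $m$. The remaining statements follow from Theorem \ref{hls}(ii), since equivariant objects of $\mathcal D_c$ have classes in $\cW_c$.
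\end{proof}

In particular, $\cA$ acts on $K$ on the left, and on the image of $r_-$ on the right.

\begin{lemma}\label{commute}
Let $c\in\Q\setminus\Z$, and let $T$ be the operator induced by $T_c$ on $K$.
\begin{enumerate}
\item[(i)] $TS=\hbar^kST$ for all $S\in\cB_c\cap\cA_k$.
\item[(ii)] $(T-1)K\subset\cB_c^{>0}K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\zeta(w)\sim-\hbar w$ as $w\to\infty$, and $\zeta(w)\sim-\hbar/w$ as $w\to0$. Consider one term of a product of polynomials in $k$ and $l$ variables. Suppose that $I$ contains $k'$ and $l'$ of these variables, respectively. Exactly $k'(l-l')+l'(k-k')$ factors $\zeta$ join $I$ to its complement, and
$$k'(k-k')+l'(l-l')+k'(l-l')+l'(k-k')=|I|\,(k+l-|I|).$$
So for $S\in\cB_c\cap\cA_k$ and $f\in\cW_c$, both $S*f$ and $f*(u_1\cdots u_kS)$ lie in $\cW_c$. Moreover, a term can attain a bound in \eqref{window} only if both of its factors attain the corresponding bounds.

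(i) We may take $S=P_k$. Put $P^+=u_1\cdots u_kP_k$. If $f\in\cW_{c^-}$, a term of $P_k*f$ or $f*P^+$ can attain an upper bound only when $I$ is exactly the set of variables of $P_k$. If $f\in\cW_{c^+}$, the same holds for lower bounds. Comparing these extreme terms, we get
\begin{align*}
P_k*f-(-\hbar)^kf*P^+&\in\cW_{c^-}\qquad\text{for }f\in\cW_{c^-},\\
P_k*f-(-1)^kf*P^+&\in\cW_{c^+}\qquad\text{for }f\in\cW_{c^+}.
\end{align*}
By Lemma \ref{kernel}, it follows that for all $\eta\in K$,
$$F_{c^-}(P_k\eta)=-(-\hbar)^kF_{c^-}(\eta)P^+,\qquad F_{c^+}(P_k\eta)=-(-1)^kF_{c^+}(\eta)P^+.$$
This proves (i).

(ii) We claim that $\cW_c\subset\cW_{c^+}+\cB_c^{>0}*\cK$. Let $f\in\cW_c\cap\cK_m$, and let $k\ge1$ be maximal such that $f$ attains the lower bound for $I=\{1,\dots,k\}$. Write the part of $f$ attaining it as
$$\prod_{r\le k<s}(-\hbar u_s/u_r)\cdot\sum_nS_n(u_1,\dots,u_k)\,f_n(u_{k+1},\dots,u_m).$$
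The vanishing conditions of Theorem \ref{shuffle}(i), in either group of variables, pass to this homogeneous part. So the sum lies in $\cA_k\otimes\cK_{m-k}$.

Now apply the lower bound in \eqref{window} to subsets of $I$ and to sets properly containing $I$, and the upper bound to sets disjoint from $I$. By the maximality of $k$, the sum lies in $\cB_c\otimes\cW_{c^+}$. Then $f-\sum_nS_n*f_n$ lies in $\cW_c$ and attains no lower bound with $|I|\ge k$. The claim follows by descending induction.

So for $f\in\cW_{c^-}$ there is $f'\in\cW_{c^+}$ with $f-f'\in\cB_c^{>0}*\cK$. Then $r_-f=r_-f'$, so $Tr_+f=r_+f'$. This differs from $r_+f$ by an element of $\cB_c^{>0}K$.
\end{proof}

\begin{remark}
Lemma \ref{commute} says that $T_c$ acts as $\hbar$ raised to the degree in $\cB_c$. Operators built from these subalgebras describe the monodromy of the quantum differential equation in \cite{OS}, \cite{Sm} and \cite{DGS}, so this is the answer that one expects. We do not use those results.
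\end{remark}

Next we check that the action of $\cA$ on $K$ is that of \cite{FT} and \cite{SV}, and fix its normalization.

\begin{lemma}\label{box}
Identify $e_\lambda$ with the Macdonald polynomial $P_\lambda(q,t^{-1})$. Then $(1-q)u^k\in\cA_1$ acts on $K$ as $L^kp_1L^{-k}$.
\end{lemma}
\begin{proof}
Consider points of $R_m^+$ together with an invariant line $V'\subset\ker j$. Modulo $G$, they form a projective bundle over $(R_{m-1}^+/GL_{m-1})\times\A^2$. Its fibre is the space of lines in the cokernel of the injection $\Hom(V'',V')\to\Hom(V'',V')^2\oplus V'$. Pushing forward gives $\chi_+((u^k*f)g)=\chi_+(fg')$, where $(1-q)(1-t)g'(u'')$ is the sum of the residues on $\mathbb C^*$ of
$$u^kg(u,u'')\,Z(u)\frac{du}u,\qquad Z(u)=\frac1{1-1/u}\prod_{u''}\frac{(1-u''/u)(1-\hbar u''/u)}{(1-qu''/u)(1-tu''/u)}.$$
If the $u''$ are the weights of a partition $\nu$, then $Z(u)$ telescopes to $\prod_{w'}(1-\hbar w'/u)/\prod_w(1-w/u)$. Here $w'$ and $w$ run over the weights of the removable and the addable boxes of $\nu$. So \eqref{functional} gives
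$$u^k\cdot[\nu]=\frac1{(1-q)(1-t)}\sum_ww^k\,\frac{\prod_{w'}(1-\hbar w'/w)}{\prod_{w_1\ne w}(1-w_1/w)}\,[\nu+w],$$
where $w_1$ also runs over addable boxes. For $k=0$, in the basis $e_\lambda$, this is Macdonald's Pieri rule \cite[VI (6.24)]{Mac}. The factor $w^k$ accounts for the conjugation by $L^k$.
\end{proof}

Since $\cA_1$ generates $\cA$, the module $K$ is therefore the one studied in \cite{Ne2}, up to rescaling each $\cA_k$. We need the main theorem of that paper, together with the defining properties of the Maulik--Okounkov stable basis. See also \cite[\S4]{GN}.

\begin{theorem}[\cite{Ne2}]\label{pieri}
Let $c\in\Q$ have denominator $b$. There is a basis $s^c_\lambda=\sum_\nu U_{\nu\lambda}e_\nu$ of $K$ with the following properties.
\begin{enumerate}
\item[(i)] Each $s_\lambda^c$ is the class of an equivariant complex supported over the symmetric power of a coordinate axis, and $U_{\lambda\lambda}=1$.
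\item[(ii)] $U_{\nu\lambda}\prod_{\square\in\nu}(t^{l(\square)}-q^{a(\square)+1})$ is a Laurent polynomial. For $\nu\ne\lambda$, the function $z^{-c(\kappa(\nu)-\kappa(\lambda))}U_{\nu\lambda}$ has finite limits as $z\to0$ and as $z\to\infty$, and one of them is zero.
\item[(iii)] $\cB_c$ has polynomial generators $E_k\in\cA_{kb}$, $k\ge1$, such that
$$E_ks^c_\nu=\sum_\lambda(-1)^{\mathrm{ht}}\prod_{n=1}^k\prod_{j=1}^bw_{n,j}^{\lfloor cj\rfloor-\lfloor c(j-1)\rfloor}\;s^c_\lambda.$$
The sum is over those $\lambda$ for which $\lambda/\nu$ is a vertical strip of $k$ ribbons of length $b$. Here $\mathrm{ht}$ is the total height, and $w_{n,j}$ is the weight of the $j$-th box of the $n$-th ribbon, in order of increasing content.
\end{enumerate}
\end{theorem}

We also use the McKay correspondence \cite{BKR}, \cite{Ha}. It identifies $K^\T(\Hilb^m(\A^2))$ with the free $\Z[q^{\pm1},t^{\pm1}]$-module on the irreducible characters $\chi_\lambda$ of $S_m$. Thus classes are class functions of $g\in S_m$, and we regard $g$ as a permutation matrix. The Euler form is
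$$\langle\phi,\psi\rangle=\frac1{m!}\sum_g\frac{\overline{\phi(g)}\,\psi(g)}{\det(1-qg)\det(1-tg)}.$$
The classes supported over the symmetric power of the first axis form a lattice with basis $\Delta_\lambda=\chi_\lambda\det(1-tg)$.

\begin{lemma}\label{delta}
At $\hbar=1$, the $\Delta_\lambda$ are orthonormal, and both axes give the same lattice. The transition matrix between the bases $e_\lambda$ and $\Delta_\lambda$ is regular at $\hbar=1$, where it is diagonal with entries of the form $\pm z^n$.
\end{lemma}
\begin{proof}
At $\hbar=1$ we have $\overline{\det(1-tg)}=\det(1-qg)=(-q)^m\,\mathrm{sgn}(g)\det(1-tg)$. This gives the first statement.

By \cite{Ha}, the graded Frobenius characters of the modules $[\lambda]$ and $\Delta_\lambda$ are $\widetilde H_\lambda(q,t)$ and $s_\lambda[\mathbf x/(1-q)]$. The second statement now follows from the definition of $e_\lambda$ and the standard specialization
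$$\widetilde H_\lambda(q,q^{-1})=\prod_{\square\in\lambda}\bigl(q^{-l(\square)}-q^{a(\square)+1}\bigr)\cdot s_\lambda[\mathbf x/(1-q)].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
Let $\Lambda$ be the free $\fo$-module with basis $D^ce_\lambda$. We identify its reduction with the ring of symmetric functions over $\Q$, by sending $D^ce_\lambda$ to $s_\lambda$. By \eqref{norm}, the Euler form on $\Lambda$ takes values in $\fo$, and it reduces to the positive definite form for which the $s_\lambda$ are orthonormal.

\underline{Step 1}: After rescaling, $E_k$ preserves $\Lambda$, and it reduces to multiplication by the $k$-th elementary symmetric function in the $b$-th powers of the variables.

By Theorem \ref{pieri}(i) and Lemma \ref{delta}, $U_{\nu\lambda}$ is a Laurent polynomial in $z$ at $\hbar=1$. So Theorem \ref{pieri}(ii) forces it to vanish there for $\nu\ne\lambda$. The extreme coefficients in $z$ of the product in (ii) are signed powers of $v$. Hence $D^{-c}UD^c$ has entries in $\fo$ and residue $1$. In other words, the vectors $z^{c\kappa(\lambda)}s^c_\lambda$ form a basis of $\Lambda$ that reduces to the Schur basis.

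The contents of a ribbon are consecutive. So the exponent of $z$ in Theorem \ref{pieri}(iii) is $c(\kappa(\lambda)-\kappa(\nu))$ plus a constant depending only on $c$ and $k$. We remove this constant by rescaling $E_k$. In the basis $z^{c\kappa(\lambda)}s^c_\lambda$, the nonzero entries of $E_k$ are then $(-1)^{\mathrm{ht}}$ times powers of $v$. At $v=1$ this is the classical ribbon rule for the stated multiplication, see \cite[\S1]{Ne2}.

\underline{Step 2}: Let $T$ be as in Lemma \ref{commute}, and put $J=\cB_c^{>0}K$. By that lemma and induction on $m$, $J$ is spanned by eigenvectors of $T$ with eigenvalues $\hbar^j$, $j>0$, and $K=J\oplus\ker(T-1)$. Since $T$ preserves the Euler form and $\overline\hbar=\hbar^{-1}$, its eigenspaces are orthogonal. So $\ker(T-1)=J^\perp$.

\underline{Step 3}: We claim that $\Lambda$ has a basis of vectors $E_{k_1}\cdots E_{k_n}\eta$, with $k_1\ge\dots\ge k_n$ and $n\geq0$. Here the $\eta$ are fixed by $T$, and their residues form a basis of $\Q[p_j:b\nmid j]$.

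Suppose the $\eta$ have been chosen in degrees less than $m$. In degree $m$, the vectors with $n>0$ span $J$. By Step 1, their residues form a basis of the ideal $(p_b,p_{2b},\dots)$ in that degree. Their Gram matrix has positive definite residue, so it is invertible over $\fo$. Hence the orthogonal projection onto $J^\perp$ preserves $\Lambda$, and it reduces to the orthogonal projection onto $\Q[p_j:b\nmid j]$. We obtain the $\eta$ of degree $m$ by projecting lifts of a basis of the latter space. This proves the claim.

By Lemma \ref{commute}(i), $T$ multiplies $E_{k_1}\cdots E_{k_n}\eta$ by $\hbar^j$, where $j=b(k_1+\dots+k_n)$. The operator $N_b$ multiplies its residue by $j$. Since $(\hbar^{jk}-1)/(\hbar-1)$ lies in $\fo$ and has residue $jk$, the theorem follows.
\end{proof}

\section{Relations among the wall-crossing functors}

We now deduce Theorems \ref{A} and \ref{D}. For $0\le r<m$, let $h_r$ be the hook $(m-r,1^r)$, so that $\kappa(h_0)-\kappa(h_r)=mr$. For a matrix $A$ indexed by partitions of $m$, we abbreviate $A_{h_rh_s}$ to $A_{rs}$. We write $[b\mid n]$ for $1$ if $b$ divides $n$, and for $0$ otherwise.

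\begin{lemma}\label{hook}
For $1\le r<m$, we have $(N_b)_{0r}=(N_b)_{r0}=(-1)^{r-1}\bigl([b\mid r]-[b\mid m]\bigr)$.
\end{lemma}
\begin{proof}
We have $p_k^\perp s_{(m)}=s_{(m-k)}$. There are exactly two ways to remove a ribbon from $h_r$ and leave at most one row. One removes the leg, of size $r$ and height $r-1$. The other removes everything, with size $m$ and height $r$. Now apply the Murnaghan--Nakayama rule.
\end{proof}

We detect a word by its extreme degree in one equivariant parameter, in the spirit of Krammer's proof that braid groups are linear \cite{Kra}.

\begin{proof}[Proof of Theorem \ref{A}]
Define $T_c$ on $\Hilb^m(X)$ by Theorem \ref{B}. A kernel that fixes all $\cO_h$ and $\cO_H$ is $\cO_\Delta$, so distinct elements of $\Gamma_m(X)$ give distinct functors. Hence it suffices to work in $\Gamma_m$.

(1) Let $C$ be the set of $c\in\Q\setminus\Z$ with $mc\in\Z$ or $(m-1)c\in\Z$. Using $LT_cL^{-1}=T_{c+1}$, the abstract free group on the listed generators is the semidirect product of the free group on $\{T_c\}_{c\in C}$ with $\langle L\rangle$. The matrix $\rho(L)$ is diagonal and of infinite order. So it is enough to show that $\rho(w)$ is not diagonal for any word
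$$w=T_{c_1}^{k_1}\cdots T_{c_n}^{k_n},\qquad n\ge1,\quad c_i\in C,\quad c_i\ne c_{i+1},\quad k_i\ne0.$$
Put $M_i=D^{-c_i}\rho(T_{c_i})^{k_i}D^{c_i}$. Then
\begin{equation}\label{word}
D^{-c_1}\rho(w)D^{c_n}=M_1D^{c_2-c_1}M_2\cdots D^{c_n-c_{n-1}}M_n.
\end{equation}

By Theorem \ref{matrix}, $M_i$ has a limit $M_i^\infty$ over $\Q(v)$ as $z\to\infty$, and
$$M_i^\infty\equiv1+k_i(\hbar-1)N_{b_i}\pmod{(v-1)^2},$$
where $b_i$ is the denominator of $c_i$. This denominator divides exactly one of $m$ and $m-1$. So by Lemma \ref{hook} with $r=m-1$, all four entries of $M_i^\infty$ with both indices in $\{(m),(1^m)\}$ are nonzero.

As $z\to\infty$, the matrix $z^{-|s|\binom m2}D^s$ tends to the coordinate projection onto $e_{(m)}$ if $s>0$, and onto $e_{(1^m)}$ if $s<0$. Divide \eqref{word} by $z^{\binom m2\sum|c_{i+1}-c_i|}$ and let $z\to\infty$. The entry indexed by $((m),(1^m))$ tends to a product of $n$ of the nonzero entries above. So $\rho(w)$ is not diagonal.

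(2) A finitely generated subgroup involves only finitely many $c$. Apply (1) to any $m$ that is congruent to $0$ or $1$ modulo a common denominator of them.
\end{proof}

For Theorem \ref{D} we need to control arbitrary elements of $\Gamma_m$.

\begin{lemma}\label{monomial}
Let $m\ge5$ and $\Phi\in\Gamma_m$. In the basis $\Delta_\lambda$, the matrix of $\rho(\Phi)$ has entries in $\Z[q^{\pm1},t^{\pm1}]$. At $\hbar=1$ it equals $\pm z^\alpha D^\beta\sigma$, where $\alpha,\beta\in\Z$ and $\sigma$ is a permutation of the partitions. This permutation preserves the set of hooks, and $\kappa\circ\sigma=\varepsilon\kappa$ for a sign $\varepsilon$.
\end{lemma}
\begin{proof}
The first statement holds because $\Phi$ preserves supports in $Y$. Let $A(z)$ be the matrix at $\hbar=1$. By Lemma \ref{delta}, $A(z^{-1})^{\mathsf T}A(z)=1$. Taking constant terms, the squares of all the integer coefficients in a column of $A(z)$ add up to $1$. So $A(z)=\mathrm{diag}(z^{f(\lambda)})\,A(1)$, where $f$ takes integer values and $A(1)$ is a signed permutation matrix.

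Let $A(z)$ act on class functions through the basis $\chi_\lambda$, and let $d$ be multiplication by $\det(1-z^{-1}g)$. Then $dA(z)d^{-1}$ is the action of $\Phi$ on the non-localized $K$-theory at $\hbar=1$, so it is regular at $z=1$. The function $d(g)$ vanishes at $z=1$ to order $\ell(g)$, the number of cycles of $g$. So, in the basis of indicator functions of conjugacy classes,
\begin{equation}\label{order}
\mathrm{ord}_{z=1}A(z)_{g',g}\ge\ell(g)-\ell(g').
\end{equation}

Thus $A(1)$ is block triangular with respect to $\ell$. Being orthogonal, it is block diagonal. The blocks with $\ell=m$, $m-1$ and $1$ have size one. So $A(1)$ fixes $\sum_\lambda\chi_\lambda(g)\chi_\lambda$ up to sign when $g$ is the identity, a transposition or an $m$-cycle. The first case shows that $A(1)=\pm\sigma$ for a permutation $\sigma$ preserving $\chi_\lambda(1)$. The second gives $\kappa\circ\sigma=\varepsilon\kappa$, because $\chi_\lambda(g)=\chi_\lambda(1)\kappa(\lambda)/\binom m2$ for a transposition $g$. The third shows that $\sigma$ preserves hooks.

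Now differentiate the column of the identity class at $z=1$. By \eqref{order}, the class function $\sum_\lambda f(\lambda)\chi_\lambda(1)\chi_\lambda$ is supported on the identity and the transpositions. Therefore $f=\alpha+\beta\kappa$ with $\alpha,\beta\in\Q$. Finally,
$$\kappa(m-1,1)-\kappa(m-2,2)=m-2,\qquad\kappa(m-2,1,1)-\kappa(m-3,2,1)=m-3.$$
So $\beta$ is an integer, and hence so is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The sign $\varepsilon$ is a homomorphism on $\Gamma_m$. Let $\Gamma_m^+$ be its kernel. On $\Gamma_m^+$, the permutation $\sigma$ fixes every hook and $\beta$ is additive. We have $\beta(L)=1$, so $\Gamma_m^+=\Gamma'\rtimes\langle L\rangle$ with $\Gamma'=\ker\beta$. By Theorem \ref{matrix}, all $T_c$ lie in $\Gamma'$.

Let $\Phi\in\Gamma'$ have matrix $A$ in the basis $\Delta_\lambda$. For $1\le r<m$, put
$$\theta_r(\Phi)=\frac{A_{0r}}{(\hbar-1)A_{00}}\bigg|_{\hbar=1}\in\Z[z^{\pm1}].$$
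At $\hbar=1$, the rows and columns of $A$ indexed by hooks agree with those of a scalar matrix $\pm z^\alpha$. So the Leibniz rule shows that $\theta_r$ is a homomorphism. It also shows the following. If $Q$ is a matrix that is regular, invertible and diagonal at $\hbar=1$, then replacing $A$ by $QAQ^{-1}$ multiplies $\theta_r$ by the value of $Q_{00}/Q_{rr}$ there.

First take $Q$ to be the matrix of $L$. We get $\theta_r(L\Phi L^{-1})=z^{mr}\theta_r(\Phi)$. So $\theta_r$ induces a homomorphism
$$\overline\theta_r:\Gamma_m^+\longrightarrow\Z[z^{\pm1}]/(z^{mr}-1),\qquad\overline\theta_r(L)=0.$$
Next take $Q$ to be the transition matrix of Lemma \ref{delta}. By Theorem \ref{matrix} and Lemma \ref{hook}, for $c$ of denominator $b$ we get
$$\theta_r(T_c)=\pm z^{j_r+cmr}\bigl([b\mid r]-[b\mid m]\bigr),$$
where the integer $j_r$ does not depend on $c$.

Now let $0<c<1$ have denominator $b\le m$. Choose $r=b$ if $b\nmid m$, and $r=1$ if $b\mid m$. The coefficient of $z^{j_r+cmr}$ in $\overline\theta_r$ is a homomorphism $\Gamma_m^+\to\Z$. It takes the value $\pm1$ on $T_c$, and vanishes on $L$ and on every other $T_{c'}$ with $0<c'<1$. These $n_m-1$ homomorphisms, together with $\beta$, give the required map to $\Z^{n_m}$.

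If $\Gamma_m$ is generated by $n$ elements, then $\Gamma_m^+$ is generated by at most $2n-1$ elements. So $2n-1\ge n_m$. The same bound holds for the group in Theorem \ref{C}, which surjects onto $\Gamma_m$.
\end{proof}

\begin{remark}
Let $X$ be as in Theorem \ref{C} and let $m\ge5$. Consider the subgroup of $\Aut D^b(\Hilb^m(X))$ generated by the standard autoequivalences, the sign twist and the $\lceil m/2\rceil$ $\mathbb P$-twists of \cite{Kr2}. Its image in $\Gamma_m$ is generated by $\lceil m/2\rceil+2$ elements. So this image meets $\Gamma_m^+$ in a group with at most $m+4$ generators. As $m+4<n_m$, Theorem \ref{D} shows that the subgroup has infinite index.
\end{remark}

\end{document}
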